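\documentclass[runningheads]{llncs}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Thresholding at the median: optimal agnostic bidding against learned reserve prices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Thresholding at the median}
\institute{}
\maketitle

\begin{abstract}
We consider a bidder in second price auctions whose reserve price is the monopoly price of his own bid distribution, and who knows nothing about the competition. Nedelec, Calauz\`enes, Perchet and El Karoui gave a strategy that never does worse than truthful bidding. It can, however, collect an arbitrarily small fraction of what an informed bidder gets. We give a strategy that, for every value distribution with finite mean and every competition, earns at least half the utility of a second price auction with no reserve at all. The strategy is monotone and induces a regular bid distribution. The constant $1/2$ cannot be improved.

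We then determine the optimal competitive ratio and the minimax regret of each value distribution. The regret is at most $1/e$ times the monopoly revenue, which is also sharp. When all bidders are strategic, values are atomless and strategies are unrestricted, we prove that a mixed equilibrium exists. In every symmetric equilibrium the bidders do at least as well as without reserves. If the support of the values contains $0$, the seller does strictly worse.
\keywords{Reserve prices \and strategic bidders \and competitive ratio.}
\end{abstract}

\section{Introduction}
Ad exchanges sell to the same advertisers many times a day, often through second price auctions with personalized reserve prices fitted to past bids \cite{PPV}. Each auction taken alone is truthful. The repeated interaction is not, because bids also determine future reserves. A bidder who wants to take this into account meets a second difficulty: he usually knows little about the competing bids. A strategy that does not depend on their distribution is called \emph{agnostic}.

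The main theorem of Nedelec, Calauz\`enes, Perchet and El Karoui \cite[Theorem~1]{NCPE} shows that an agnostic bidder can improve on any increasing strategy whose low bids are rejected by the seller. Applied to truthful bidding, it gives a strategy called \emph{thresholding at the monopoly price}. The theorem does not compare this strategy with the best one, and truthful bidding can be a very weak baseline. This paper determines how much an agnostic bidder can guarantee.

\subsection{Framework and related work}
Since Myerson \cite{Myerson}, optimal auctions have been designed for known value distributions. Tang and Zeng \cite{TZ} studied the game in which bidders choose the distributions that the seller sees. For monopoly reserves and regular values, they proved that a best response to a fixed competition can be found in a one-parameter family. They also proved that, for atomless i.i.d.\ regular values starting at $0$, the game has no symmetric pure equilibrium \cite[Section~6]{TZ}. If only regular bid distributions \cite{TZ} or thresholded strategies \cite{NCPE} are allowed, the symmetric equilibrium gives the seller exactly the revenue of the auction without reserves. The appendix of \cite{NCPE} raises the question of larger strategy classes.

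Later work proved a local optimality property of thresholding \cite{NEP}, added an exploration phase, and considered worst-case competition within the thresholded class \cite{CNPE}; see the survey \cite{Survey}. We know of no earlier constant-factor guarantee against the informed best response in this model.

Similar robustness criteria have been used for monopoly pricing \cite{BS}, for bidding in first price auctions \cite{KM}, and for procurement \cite{BHM}. Unit-elastic demand and the constant $1/e$ appear in the buyer-optimal demand problem of Condorelli and Szentes \cite{CS}, where the buyer chooses his true value distribution and has no competitor.

\subsection{Main contributions}
\subsubsection{Timing of the game}
The model is that of \cite{TZ,NCPE}. The bidder commits to a strategy. The seller observes the resulting bid distribution and posts its monopoly price as his reserve. Values and competing bids are then drawn, and the auction is run. A strategy \emph{guarantees} $\alpha$ if, against every competition, it earns at least $\alpha$ times the utility of a best response to that competition.

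\subsubsection{A simple textbook example}
Suppose that the bidder's value is always $1$. Truthful bidding leads to a reserve of $1$ and to zero utility. Thresholding at the monopoly price changes nothing, since no value lies below that price. Yet a bidder who knew the competing bid $y<1$ could earn $1-y$. Now let him bid $\min\{1,1/(2Q)\}$, with $Q$ uniform on $[0,1]$. The seller can do no better than a reserve of $1/2$. The bidder earns $1/2$ if $y\le1/2$ and $(1-y)/(2y)$ otherwise, hence always at least $(1-y)/2$. Table~\ref{tab} adds the uniform distribution.

\begin{table}[t]
\centering
\begin{tabular}{l|c|c}
Strategy & Uniform on $[0,1]$ & Constant value\\ \hline
Truthful bidding & $1/4$ & $0$\\
Thresholding at the monopoly price \cite{NCPE} & $1/2$ & $0$\\
Thresholding at the median (Theorem~\ref{thm:half}) & $1/2$ & $1/2$\\
Optimal agnostic strategy (Theorem~\ref{thm:exact}) & $3/4$ & $1/2$
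\end{tabular}
\medskip
\caption{Guaranteed fraction of the informed bidder's utility. For uniform values, the two thresholded strategies coincide.}
\label{tab}
\end{table}

\subsubsection{Main results}
Section~\ref{sec:half} shows that $1/2$ can be guaranteed for every value distribution, and that no larger constant can (Theorem~\ref{thm:half}). Section~\ref{sec:opt} identifies the undominated strategies, including the best agnostic improvement of truthful bidding (Theorem~\ref{thm:class}). It then gives the exact optimal ratio and regret of each distribution (Theorem~\ref{thm:exact}). Section~\ref{sec:eq} proves that the unrestricted game among bidders has an equilibrium, and that the revenue equivalence of \cite{TZ,NCPE} becomes an inequality against the seller (Theorem~\ref{thm:eq}). Section~\ref{sec:erm} treats a seller who only sees samples (Theorem~\ref{thm:erm}).

\section{Securing half of the reserve-free utility against any competition}\label{sec:half}
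\subsection{Notations and setting}
The bidder's value $X\ge0$ has distribution $F$ and mean $\mu\in(0,\infty)$. Nothing else is assumed unless stated. We write $y\vee p=\max\{y,p\}$ and
\[
S(y)=\Prob(X\ge y),\qquad W(y)=\E(X-y)_+,\qquad R^*=\max_{y\ge0}yS(y).
\]
The smallest maximizer of $yS(y)$ is denoted by $r$.

For $q\in(0,1]$, let $v(q)=\sup\{x\ge0:S(x)\ge q\}$. This function is non-increasing and left-continuous, and $v(q)\ge y$ if and only if $q\le S(y)$. We write $X=v(Q)$ with $Q$ uniform. If $F$ is atomless then $Q=1-F(X)$; otherwise the bidder generates $Q$ from $X$ by private randomization. A distribution is \emph{regular} if $qv(q)$ is concave. Finally, set
\[
V(q)=\int_0^{\min\{q,1\}}v(t)\,dt,\qquad q\in[0,\infty].
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $a$ is a random variable in $[0,1]$ with mean $z$, then $\E[aX]\le V(z)$. Equality holds for $a=\ind{Q\le z}$, and only for this $a$ if $F$ is atomless.
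\item[(b)] For $y\ge0$, the function $z\mapsto V(z)-yz$ is concave on $[0,1]$, strictly so if $F$ is atomless. It attains its maximum $W(y)$ at $z=S(y)$.
\item[(c)] For $q\in(0,1]$, we have $V(q)-qv(q)=W(v(q))$ and $V(2q)\le V(q)+qv(q)$. Also $qv(q)\le R^*\le\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) with $z>0$, take expectations in $(\ind{Q\le z}-a)(X-v(z))\ge0$. The rest follows from $W(y)=\int_0^1(v(q)-y)_+dq$, from $q\le S(v(q))$, and from the monotonicity of $v$, which is strict when $F$ is atomless. \qed
\end{proof}

A \emph{strategy} $\beta$ is a joint law of the value $X$ and a bid $B\ge0$. It may be randomized and need not be monotone. With $S_\beta(t)=\Prob(B\ge t)$, we only ask that $tS_\beta(t)$ attain its maximum. This maximum $R(\beta)$ is the \emph{monopoly revenue} of $\beta$. The seller posts the smallest maximizer $p$, as does the welfare-benevolent seller of \cite{NCPE}. Note that $p\ge R(\beta)$.

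The highest competing bid $Y\sim G$ is independent of $(X,B)$. In the lazy second price auction, the bidder wins if $B\ge Y\vee p$, and he then pays $Y\vee p$. His utility is
\[
U(\beta,G)=\int u_\beta\,dG,\qquad u_\beta(y)=\E\big[(X-y\vee p)\ind{B\ge y\vee p}\big].
\]
The same formula covers the eager auction, with $Y$ the highest competing bid that clears its own reserve. If ties with $Y$ are broken at random, $u_\beta(y)$ is replaced by an average of itself and its right limit. As $W$ is continuous, this preserves all the guarantees below.

There are two natural benchmarks:
\[
U^*(G)=\sup_\beta U(\beta,G)\qquad\text{and}\qquad U_0(G)=\int W\,dG .
\]
The first is the utility of an informed bidder. The second is the utility of truthful bidding when there is no reserve. Clearly $U^*\le U_0$. They agree when $G$ is a point mass at $y$, because the bid $y\ind{X\ge y}$ then earns $W(y)$. Hence, for $\alpha\in[0,1]$,
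\begin{equation}\label{eq:bench}
U(\beta,\cdot)\ge\alpha U^*\iff u_\beta\ge\alpha W\iff U(\beta,\cdot)\ge\alpha U_0 .
\end{equation}
Likewise, the \emph{regret} $\sup_G\,(U^*(G)-U(\beta,G))$ equals $\sup_y\,(W(y)-u_\beta(y))$.

\subsection{The optimal universal guarantee}
\begin{theorem}\label{thm:half}
Let $F$ be any distribution with mean $\mu\in(0,\infty)$, and let $0\le\eps<1/2$. Let $\beta^{(\eps)}$ be the strategy that bids $B=P(Q)/Q$, where
\[
P(q)=\min\Big\{\frac{V(2q)}2,\ \frac\mu2-\eps\mu(1-q)\Big\}.
\]
\begin{enumerate}
\item For every $G$, we have $U(\beta^{(\eps)},G)\ge(\frac12-\eps)\,U_0(G)$. In particular, $\beta^{(0)}$ guarantees $1/2$.
\item The bid distribution is regular, and its lowest bid $\mu/2$ is its smallest monopoly price. This reserve maximizes the bidder's expected payment for every $G$. If $\eps>0$, every reserve that maximizes this payment gives the same outcome almost surely.
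\item The constant $1/2$ is optimal. Given $\delta>0$, let $F(x)=x^k$ on $[0,1]$ with $k$ large. Then $U^*(G)<(\frac12+\delta)U_0(G)$ for some $G$, so no strategy guarantees $\frac12+\delta$. For the same $F$, neither truthful bidding nor thresholding at the monopoly price guarantees $\delta$.
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:half}. Part 2 shows that, at an arbitrarily small cost, the guarantee does not depend on how the seller breaks her own ties. It also holds if she knows $G$ and uses it to optimize the reserve.

\subsubsection{Thresholding at the median}
For atomless $F$ and $\eps=0$, the strategy is a continuous monotone function of the value:
\[
\beta^{(0)}(x)=\begin{cases}
\dfrac{\mu}{2(1-F(x))}&\text{if }F(x)\le\frac12,\\[3mm]
\E\big[X\ \big|\ 1-F(X)\le2(1-F(x))\big]&\text{if }\frac12<F(x)<1.
\end{cases}
\]
It thus belongs to the thresholded class of \cite{NCPE}, with the threshold at the median. The virtual value of the bid at quantile $q$ is $P'(q)$. It is zero below the median, and above the median it is the true value at quantile $2q$.

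The strategy may underbid at some values and overbid at others. The next lemma controls both losses.

\begin{lemma}\label{lem:key}
Let $y>0$, $\lambda\in(0,\frac12]$ and $z\in[0,1]$. If $z\ge\lambda S(y)$ and $2yz\le V(2z)$, then $V(z)-yz\ge\lambda W(y)$.
\end{lemma}
\begin{proof}
If $z\le S(y)$, this follows from the concavity in Lemma~\ref{lem:basic}(b). If $z>S(y)$, then $v(z)<y$, and Lemma~\ref{lem:basic}(c) gives
\[
V(z)-yz\ge V(z)-\tfrac12V(2z)\ge\tfrac12\big(V(z)-zv(z)\big)=\tfrac12W(v(z))\ge\tfrac12W(y).
\]
\qed
\end{proof}

\subsection{Limits of the guarantee}
Independence of $X$ and $Y$ cannot be dropped. Suppose that $F$ is atomless and its support contains $0$. If a strategy has reserve $p>0$, take $Y=X\ind{X\ge p}$. The utility is then non-positive, although $\E(X-Y)_+>0$. If $p=0$, all bids are zero, and a small constant $Y>0$ has the same effect.

No constant is possible in Myerson's auction either. Take $X=1$ and one competitor who always bids $y<1$. If $\varphi$ is the bidder's ironed virtual bid, Myerson's payment formula \cite{Myerson} bounds his utility by $(1-y)\Prob(y\le\varphi<1)$. For a fixed strategy this is $o(1-y)$ as $y\uparrow1$. A constant bid just above $y$ earns almost $1-y$.

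\section{Optimal agnostic strategies given the value distribution}\label{sec:opt}
We now optimize over all strategies for a fixed $F$. For $R\ge0$, let $\beta_R$ be the strategy that bids
\[
B=\max\big\{R,\ \min\{X,R/Q\}\big\}.
\]
For regular $F$, this is the family of best responses of Tang and Zeng \cite{TZ}. Define
\begin{equation}\label{eq:w}
w_R(y)=\max_{z\in[0,1],\ yz\le R}\big(V(z)-yz\big)=\int_0^{\min\{1,R/y\}}(v(q)-y)_+\,dq .
\end{equation}
Here $R/0=\infty$ for all $R\ge0$, and the maximum is attained at $z_R(y)=\min\{S(y),R/y\}$. The function $R\mapsto w_R(y)$ is continuous, concave and non-decreasing. It equals $W(y)$ once $R\ge yS(y)$, and $w_0(y)=0$ for $y>0$.

Under $\beta_R$, all bids are at least $R$, and $\Prob(B\ge y)=z_R(y)$ for $y>R$. So the reserve and the monopoly revenue both equal $R$, and the utility at $y$ is
\[
u_R(y)=\begin{cases}\mu-R&\text{if }y\le R,\\ w_R(y)&\text{if }y>R.\end{cases}
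\]

\begin{lemma}\label{lem:dom}
If $R(\beta)=R$, then $u_\beta\le u_R\le w_R$. If $R\ge R^*$, then also $u_R\le u_{R^*}$.
\end{lemma}
\begin{proof}
Let $t=y\vee p$ and $z=S_\beta(t)$. Then $tz\le R$, and $u_\beta(y)\le V(z)-tz$ by Lemma~\ref{lem:basic}(a). If $y\le R$, then $t=p$ and $tz=R$, so $u_\beta(y)\le\mu-R\le W(y)=w_R(y)$. If $y>R$, then $u_\beta(y)\le V(z)-yz\le w_R(y)$. For the last claim, use $\mu-R\le\mu-R^*$ when $y\le R^*$, and $u_{R^*}(y)=W(y)$ when $y>R^*$. \qed
\end{proof}

Say that $\beta$ \emph{dominates} $\beta'$ if $U(\beta,G)\ge U(\beta',G)$ for all $G$, that is, if $u_\beta\ge u_{\beta'}$.

\begin{theorem}\label{thm:class}
Every strategy $\beta$ is dominated by $\beta_R$ with $R=\min\{R(\beta),R^*\}$. If $F$ is atomless, then moreover:
\begin{enumerate}
\item For $0\le R\le R^*$, any strategy that dominates $\beta_R$ has the same utility as $\beta_R$ against every $G$.
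\item The strategy $\beta_{R^*}(x)=\max\{x,R^*\}$ dominates truthful bidding, and it dominates every strategy that does so.
\item Thresholding at the monopoly price dominates every strategy whose expected payment is, for every $G$, at least that of truthful bidding.
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:opt}. The theorem locates the strategy of \cite{NCPE} exactly. It is optimal if the payment must not decrease, which is one of the conclusions of \cite[Theorem~1]{NCPE}. Without this constraint, $\max\{x,R^*\}$ dominates it and is strictly better against every $y\in(R^*,r)$. By part 2, a strategy that dominates truthful bidding guarantees at most $1-R^*/\mu$. The guarantee of Theorem~\ref{thm:half} therefore cannot, in general, be combined with such domination.

To find the best ratio and the best regret, set
\[
c(R)=\inf_{y>0,\ W(y)>0}\frac{w_R(y)}{W(y)},\qquad d(R)=\sup_{y>0}\big(W(y)-w_R(y)\big).
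\]
We also allow \emph{lotteries}: the bidder draws a strategy at random, and the seller sees the bid distribution of the strategy drawn.

\begin{theorem}\label{thm:exact}
Let $F$ be any distribution with mean $\mu\in(0,\infty)$.
\begin{enumerate}
\item The equation $c(R)=1-R/\mu$ has a unique solution $R_c\in(0,R^*)$. The strategy $\beta_{R_c}$ guarantees $\alpha(F)=1-R_c/\mu$, and no strategy or lottery guarantees more. Moreover
\[
\alpha(F)\ge\frac{\mu}{\mu+R^*}.
\]
\item The equation $d(R)=R$ has a unique solution $R_d\in(0,R^*)$. The strategy $\beta_{R_d}$ has regret $R_d$, and no strategy or lottery has smaller regret. Moreover
\[
R_d\le R^*/e .
\]
\item If $X$ is supported on $[1,H]$ with $S(y)=1/y$ there, the first bound is an equality for every $H\ge1$, and the second for every $H\ge e$.
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:opt}. As $H$ varies, $R^*/\mu=1/(1+\ln H)$ takes every value in $(0,1]$, so the first bound is sharp over the whole range. Unlike $\beta^{(\eps)}$, the strategies $\beta_R$ may induce irregular bid distributions. They rely on the seller posting the smallest monopoly price.

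\medskip\noindent\textbf{Uniform values.} Here $W(y)-w_R(y)=\frac12(1-y-R/y)_+^2$. For $R\le1/4$ this gives $c(R)=1-(1-4R)^2$ and $d(R)=\frac12(1-2\sqrt R)^2$. Hence $R_c=1/8$, $\alpha(F)=3/4$ and $R_d=\frac32-\sqrt2\approx0.086$. Thresholding at the monopoly price guarantees $1/2$ and has regret $1/4$.

\section{Robustness to other strategic bidders}\label{sec:eq}
Suppose now that $K\ge2$ bidders with independent values choose their strategies simultaneously, with no restriction. In the lazy auction, one of the highest bidders is selected uniformly at random and is served if he clears his reserve. Since symmetric pure equilibria may fail to exist \cite{TZ}, we allow lotteries. We call \emph{Vickrey auction} the second price auction with no reserve and truthful bids.

\begin{theorem}\label{thm:eq}
Let the value distributions $F_1,\dots,F_K$ be atomless, with finite means and monopoly revenues $R_1^*,\dots,R_K^*$.
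\begin{enumerate}
\item There is a mixed Nash equilibrium in which bidder $i$ only uses the strategies $\beta_R$ with $0\le R\le R_i^*$. It can be taken symmetric if the $F_i$ are equal.
\item Every equilibrium of this form achieves at least half of the optimal welfare.
\item Suppose that all the $F_i$ equal $F$. In every symmetric equilibrium, whatever strategies it uses, each bidder's utility is at least his Vickrey utility, and the revenue is at most the Vickrey revenue. Both inequalities are strict if the support of $F$ contains $0$.
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:eq}. No regularity is needed. For values starting at $0$, part 3 shows that the revenue equivalence of \cite{TZ,NCPE} depends on restricting the strategies. Without a restriction, learning monopoly reserves is strictly worse for the seller than using none.

For existence, we take a limit of finite games and show that ties disappear, in the manner of \cite{SZ,JS}. Part 2 combines Theorem~\ref{thm:half} with a deviation argument of the type used in \cite{ST}. For part 3, we use the first-order condition at the largest monopoly revenue played in equilibrium.

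\section{Robustness to approximation error of the seller}\label{sec:erm}
Suppose that the seller sees $n$ independent bids and posts any maximizer of their empirical revenue curve. Utility is measured on a fresh auction and averaged over the sample. The following strategy uses only the mean of $F$. Fix $\lambda\in(0,\frac12]$ and let $\ell=(1-\lambda)\mu$. Bid $\max\{X,\ell\}$ with probability $\lambda$, and bid $\ell$ otherwise.

\begin{theorem}\label{thm:erm}
For every $G$, this strategy earns at least $\alpha_nU_0(G)$, where:
\begin{enumerate}
\item $\alpha_n\ge3-2\sqrt2$ for every $F$ and every $n\ge1$, if $\lambda=1-1/\sqrt2$;
\item $\alpha_n\to\lambda$ as $n\to\infty$ for every $F$, if $\lambda<1/2$;
\item $\alpha_n\ge\frac12-\eta-\frac1{2\sqrt n}$, if $X\le H$, $\eta=\frac H{4\mu}\sqrt{\frac{\ln n}n}<\frac12$ and $\lambda=\frac12-\eta$.
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:erm}. The sample-based result of \cite{NCPE} bounds the reserve value under a lower bound on the density. Here the utility itself is bounded, and no density is needed.

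\section{Conclusion}
Against a seller who sets monopoly reserves from his bids, a bidder can keep half of his reserve-free utility without knowing anything about the competition. In the worst case, even full knowledge of the competition does not let him keep more. For each value distribution, the optimal agnostic ratio and regret are given by one-dimensional equations.

Some questions remain. We do not know whether the symmetric equilibrium of Theorem~\ref{thm:eq} is unique. We also do not claim that its welfare bound, or the finite-sample bounds of Theorem~\ref{thm:erm}, are optimal.

\appendix
\section{Proof of results of Section \ref{sec:half}}\label{app:half}
\subsection{Proof of Theorem \ref{thm:half}, parts 1 and 2}
\textbf{The reserve.} The function $P$ is continuous, concave and non-decreasing on $[0,1]$, with $P(0)=0$ and $P(1)=\mu/2$. So $b(q)=P(q)/q$ is continuous and non-increasing, with $b(1)=\mu/2$. It is the quantile function of the bid, whose distribution is therefore regular.

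For $y>\mu/2$, let $z(y)=\Prob(B\ge y)$. Then $\{B\ge y\}=\{Q\le z(y)\}$, and the continuity of $b$ gives
\begin{equation}\label{eq:pay}
yz(y)=P(z(y)).
\end{equation}
Hence the revenue curve $m(t)=t\,\Prob(B\ge t)$ equals $t$ on $[0,\mu/2]$ and is non-increasing afterwards. Its smallest maximizer is $\mu/2$.

With any reserve $p$, the expected payment against $y$ is
\[
m(y\vee p)\le\max_{t\ge y}m(t)=m(y\vee\mu/2).
\]
So the reserve $\mu/2$ is optimal for every $G$.

Let $\eps>0$. Then $P$ is strictly increasing: $V(2q)$ increases strictly until it reaches $\mu$, and from there on $P$ equals the second term of the minimum. By \eqref{eq:pay}, $m$ decreases strictly after $\mu/2$ for as long as it is positive. Thus, if $p$ is also optimal, then for $G$-almost every $y$ either $y\vee p=y\vee\mu/2$, or the bidder loses under both reserves. This proves part 2.

\medskip\noindent\textbf{The utility.} Put $\lambda=\frac12-\eps$. For $y\le\mu/2$, the bidder always wins and earns $\mu/2\ge\lambda W(y)$.

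For $y>\mu/2$, he earns $V(z)-yz$ with $z=z(y)$. We check the hypotheses of Lemma~\ref{lem:key}. By \eqref{eq:pay}, $2yz\le V(2z)$. Next let $s=S(y)$, which we may assume positive. Concavity gives $\frac12V(2\lambda s)\ge\lambda V(s)$, and the second term in $P$ is always at least $\lambda\mu\ge\lambda V(s)$. Therefore
\[
b(\lambda s)\ge V(s)/s\ge v(s)\ge y,
\]
so $z\ge\lambda s$. Lemma~\ref{lem:key} shows that the bidder earns at least $\lambda W(y)$. Integrating against $G$ proves part 1. \qed

\subsection{Proof of Theorem \ref{thm:half}, part 3}
Let $F(x)=x^k$, so that $\mu=k/(k+1)$, and let $y=1-k^{-1/2}$. Consider any strategy, with monopoly revenue $R$. Against a competing bid $0$, it pays $R$ in expectation, so $u_\beta(0)\le\mu-R$. Against $y$, it wins with probability at most $R/y$ and gains at most $1-y$ when it wins.

Let $G$ put mass $1-y$ at $0$ and mass $y$ at $y$. Then
\[
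U(\beta,G)\le(1-y)(\mu-R)+(1-y)R\le1-y .
\]
On the other hand, since $W(y)\ge\mu-y$,
\[
U_0(G)\ge(1-y)\mu+y(\mu-y)=(2-o(1))(1-y)\qquad(k\to\infty).
\]
So $U^*(G)\le(\frac12+o(1))U_0(G)$. By \eqref{eq:bench}, no strategy guarantees more than $\frac12+o(1)$.

Truthful bidding and thresholding at the monopoly price both have monopoly revenue $R^*\ge y(1-y^k)$, which tends to $1$. Against a competing bid $0$, they earn at most $\mu-R^*=o(\mu)$. \qed

\section{Proof of results of Section \ref{sec:opt}}\label{app:opt}
\subsection{Proof of Theorem \ref{thm:class}}
The first claim is Lemma~\ref{lem:dom}. Assume now that $F$ is atomless. Then $v(q)>r$ for $q<S(r)=R^*/r$. By \eqref{eq:w}, the map $T\mapsto w_T(r)$ is strictly increasing on $[0,R^*]$. Also $u_R(r)=w_R(r)$ for $R\le R^*$. This holds by definition if $R<r$. If $R=r$, then $S(r)=1$ and both sides equal $\mu-r$. For a strategy $\beta$, write $T=\min\{R(\beta),R^*\}$.

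\emph{Part 1.} If $u_\beta\ge u_R$, then $u_T\ge u_\beta\ge u_R$. Evaluating at $0$ gives $T\le R$, and evaluating at $r$ gives $T\ge R$. So $u_\beta=u_R$.

\emph{Part 2.} Since $X\le R^*/Q$, the strategy $\beta_{R^*}$ bids $\max\{X,R^*\}$. Truthful bidding has monopoly revenue $R^*$, so $\beta_{R^*}$ dominates it. If $\beta$ dominates truthful bidding, then
\[
w_T(r)\ge u_\beta(r)\ge W(r)=w_{R^*}(r).
\]
Hence $T=R^*$, and $\beta_{R^*}$ dominates $\beta$.

\emph{Part 3.} Thresholding at the monopoly price bids $R^*/Q$ when $X<r$, and $X$ otherwise. Against $y>r$ it earns $W(y)$, which cannot be exceeded. Against $y\le r$ it earns $V(R^*/y)-R^*$, and truthful bidding pays $R^*$. Suppose that $\beta$ pays at least $R^*$ against such a $y$. With $t=y\vee p$ and $z=S_\beta(t)$, this means $z\ge R^*/t\ge S(t)$. Since $V(z)-tz$ is non-increasing for $z\ge S(t)$,
\[
u_\beta(y)\le V(z)-tz\le V(R^*/t)-R^*\le V(R^*/y)-R^*.
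\]
\qed

\subsection{Proof of Theorem \ref{thm:exact}}
The function $c$ is concave and non-decreasing on $[0,\infty)$, with $c(R^*)=1$. The function $d$ is convex and non-increasing, with $d(R^*)=0$. Both are finite, hence continuous on $(0,\infty)$. Fixing $y>0$ with $W(y)>0$ and letting $R\downarrow0$ shows that $c(R)\to0=c(0)$ and that $d(R)>R$ for small $R$. So $R_c$ and $R_d$ exist, are unique, and lie in $(0,R^*)$.

\medskip\noindent\textbf{Achievability.} For $y\le R$, we have $u_R(y)=\mu-R$ and $W(y)\le\mu$. For $y>R$, we have $u_R(y)=w_R(y)$. So $\beta_R$ guarantees $\min\{1-R/\mu,\,c(R)\}$ and has regret at most $\max\{R,d(R)\}$.

\medskip\noindent\textbf{Optimality.} Consider a lottery, and let $\rho$ be the mean of its monopoly revenue. By Lemma~\ref{lem:dom}, it earns at most $\mu-\rho$ against $0$, so we may assume $\rho<\infty$. By the same lemma and Jensen's inequality, it earns at most $w_\rho(y)$ against $y>0$. It therefore guarantees at most $\min\{1-\rho/\mu,\,c(\rho)\}\le1-R_c/\mu$. Its regret is at least $\max\{\rho,d(\rho)\}\ge R_d$.

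\medskip\noindent\textbf{The two bounds.} By concavity, $c(R)\ge R/R^*$ on $[0,R^*]$. With $\alpha=\alpha(F)$, this gives $\alpha\ge R_c/R^*=(1-\alpha)\mu/R^*$, that is, $\alpha\ge\mu/(\mu+R^*)$.

Let $0<R\le R^*$ and $y>0$. If $R/y\ge S(y)$, then $w_R(y)=W(y)$. Otherwise, using $v(q)\le R^*/q$ and $S(y)\le R^*/y$,
\[
W(y)-w_R(y)=\int_{R/y}^{S(y)}(v(q)-y)\,dq\le\int_{R/y}^{R^*/y}\Big(\frac{R^*}q-y\Big)dq=R^*\ln\frac{R^*}R-R^*+R .
\]
At $R=R^*/e$ the right-hand side equals $R^*/e$. Hence $R_d\le R^*/e$.

\medskip\noindent\textbf{Equality.} For the distribution in part 3, $R^*=1$ and $v(q)=\min\{1/q,H\}$. For $0<y<H$, we have $w_R(y)\le(H-y)R/y$ and $W(y)\ge(H-y)/H$. Letting $y\uparrow H$ gives $c(R)\le R$. So $c(R)=R$ on $[0,1]$, and $\alpha(F)=\mu/(\mu+1)$. If $H\ge e$, then
\[
d(1/e)\ge W(1)-w_{1/e}(1)=\int_{1/e}^1\Big(\frac1q-1\Big)dq=\frac1e,
\]
so $R_d=1/e$. \qed

\section{Proof of results of Section \ref{sec:eq}}\label{app:eq}
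Throughout this appendix the value distributions are atomless. In particular $v>0$ on $(0,1)$, and the bid under $\beta_R$ has no atom above $R$.

\subsection{Best responses in the presence of ties}
Let $\bar u_R(y)=\mu-R$ for $y<R$, and $\bar u_R(y)=w_R(y)$ for $y\ge R$. Put
\[
\bar U_G(R)=\int\bar u_R\,dG,\qquad M(G)=\sup_{R\ge0}\bar U_G(R).
\]
In the next lemma, $a$ stands for the probability of being served under an arbitrary tie-breaking rule.

\begin{lemma}\label{lem:ties}
Let $\beta$ have reserve $p$ and monopoly revenue $R$, and let $y\ge0$. Let $a$ be a random variable in $[0,1]$ that equals $0$ on $\{B<y\vee p\}$ and $1$ on $\{B>y,\ B\ge p\}$. Then
\[
\E[a(X-y\vee p)]\le\bar u_R(y).
\]
If equality holds and $y<R$, then $B\ge p$ almost surely. If equality holds and $y\ge R$, then $y\ge p$ and $a=\ind{Q\le z_R(y)}$ almost surely.
\end{lemma}
\begin{proof}
Let $z=\E a$. Then $z(y\vee p)\le R$, and the expectation is at most $V(z)-z(y\vee p)$.

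If $y<R$, then $a=\ind{B\ge p}$, and this bound is $V(z)-R$. It is at most $\mu-R$, with equality only for $z=1$.

If $y\ge R$, the bound is at most $V(z)-yz\le w_R(y)$. When $y<p$, we have $z=S_\beta(p)>0$, because $p>0$ is the smallest monopoly price. The first of these two inequalities is then strict. So equality forces $y\ge p$. By Lemma~\ref{lem:basic}(a,b), it also forces $z=z_R(y)$ and $a=\ind{Q\le z}$. \qed
\end{proof}

\begin{lemma}\label{lem:value}
Under any tie-breaking rule, the supremum of the bidder's utility against $G$ is $M(G)$. Moreover, $M(G)$ is the supremum of $\bar U_G(R)$ over the $R\in(0,R^*]$ that are not atoms of $G$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:ties} bounds every utility by $M(G)$. As in Lemma~\ref{lem:dom}, $\bar u_R\le\bar u_{R^*}$ for $R\ge R^*$. For each $y$, the map $R\mapsto\bar u_R(y)$ is left-continuous on $(0,\infty)$ and right-continuous at $0$. By dominated convergence, so is $\bar U_G$. This proves the second claim. If $R$ is not an atom of $G$, then $\beta_R$ ties with probability zero and earns exactly $\bar U_G(R)$. This proves the first. \qed
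\end{proof}

\subsection{Existence of an equilibrium}
Restrict bidder $i$ to the strategies $\beta_R$ with $R\in\{jR_i^*/m:1\le j\le m\}$. By Nash's theorems \cite{Nash}, this finite game has a mixed equilibrium $\sigma^m$, which can be taken symmetric if the game is symmetric. Along a subsequence, each $\sigma_i^m$ converges weakly to a law $\sigma_i$ on $[0,R_i^*]$. We show that $\sigma$ is an equilibrium of the unrestricted game.

\medskip\noindent\textbf{Passing to the limit.} Realize $R_i^m\sim\sigma_i^m$ and $R_i\sim\sigma_i$ on one probability space, independently across bidders and independently of the values, with $R_i^m\to R_i$ almost surely. The bids $B_i^m$ and the highest competing bids $Y_i^m$ then converge almost surely to $B_i$ and $Y_i$. Let $G_i$ be the law of $Y_i$, and let $M_i$ be the value $M(G_i)$ for bidder $i$.

Let $a_i^m$ be the probability that $i$ is served, given all the bids. Every bid clears its reserve, so $\sum_ia_i^m=1$. Along a further subsequence, $a_i^m$ converges weakly in $L^2$ to some $a_i\in[0,1]$. We have $\sum_ia_i=1$, with $a_i=1$ on $\{B_i>Y_i\}$ and $a_i=0$ on $\{B_i<Y_i\}$.

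The equilibrium payoff of $i$ is $\E[a_i^mZ_i^m]$, where $Z_i^m=X_i-\min\{B_i^m,Y_i^m\vee R_i^m\}$. These variables converge almost surely and are bounded in absolute value by $X_i+R_i^*$, so they converge in $L^1$. The payoffs therefore converge to
\[
\pi_i=\E\big[a_i(X_i-Y_i\vee R_i)\big].
\]

The pair $(R_i,Y_i)$ is independent of $X_i$. Conditioning on it and applying Lemma~\ref{lem:ties} gives $\pi_i\le\E\,\bar U_{G_i}(R_i)\le M_i$.

Conversely, let $R\in(0,R_i^*]$ not be an atom of $G_i$. In the finite games, bidder $i$ can deviate to grid points that tend to $R$. The payoffs of these deviations tend to $\bar U_{G_i}(R)$, since the limiting bid ties with probability zero. By Lemma~\ref{lem:value}, $\pi_i\ge M_i$. Hence $\pi_i=M_i$, and equality holds in Lemma~\ref{lem:ties} for almost every $(R_i,Y_i)$.

\medskip\noindent\textbf{Ties have probability zero.} Consider the event that the highest bid $t$ is made by at least two bidders. Almost surely on this event, each tied bidder has $R_i=t$, because his bid has no atom above $R_i$. The equality case of Lemma~\ref{lem:ties}, with $y=R_i=t$, then gives $a_i=\ind{X_i\ge t}$.

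If $t>0$, a bidder with $B_i=R_i=t$ has $X_i<t$ almost surely, so all the $a_i$ vanish. If $t=0$, all $K$ bidders are tied, and all the $a_i$ equal $1$. Both cases contradict $\sum_ia_i=1$.

So the highest bid is almost surely unique, and the payoff of bidder $i$ under $\sigma$ is $\pi_i=M_i$. By Lemma~\ref{lem:value}, no deviation earns more. This proves part 1 of Theorem~\ref{thm:eq}. \qed

\subsection{Welfare}
Consider an equilibrium as in part 1, with utilities $U_i$ and revenue $\mathrm{Rev}$. Bidder $i$ could deviate to $\beta^{(0)}$, so $\E(X_i-Y_i)_+\le2U_i$ by Theorem~\ref{thm:half}.

Let $j$ be the winner, $\tau=Y_j\vee R_j$ his payment, and $h$ a bidder with the highest value. We claim that
\[
X_h-\tau\le\sum_i(X_i-Y_i)_+ .
\]
If $h=j$, this holds because $Y_j\le\tau$. Otherwise $Y_h=B_j$, and there are two cases. If $B_j=R_j$, then $Y_h=\tau$ and the claim follows. If $B_j>R_j$, then $B_j\le X_j$, and
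\[
(X_h-Y_h)+(X_j-Y_j)\ge X_h-Y_j\ge X_h-\tau .
\]
Taking expectations gives $\E\max_iX_i\le2\sum_iU_i+\mathrm{Rev}$. The welfare is $\sum_iU_i+\mathrm{Rev}$, so part 2 follows. \qed

\subsection{Comparison with the Vickrey auction}
Let $\sigma$ be any symmetric equilibrium. Let $\bar S(y)$ be the probability that a given bidder bids at least $y$, averaged over his lottery. Let $G$ be the law of the highest of $K-1$ such bids, identified with its distribution function, and write $\bar U=\bar U_G$.

By Lemma~\ref{lem:value}, the equilibrium utility is $M(G)$. So, for $\sigma$-almost every $\beta$, the number $R(\beta)$ maximizes $\bar U$, and equality holds in Lemma~\ref{lem:ties} for $G$-almost every $y$. Here $a$ is the probability of being served given $(X,B)$ and $Y=y$.

\medskip\noindent\textbf{Step 1: bids have no atom.} Suppose that the averaged bid distribution has an atom at $t$. Then so does $G$. Hence some $\beta$ has $\Prob(B=t)>0$ and satisfies equality in Lemma~\ref{lem:ties} at $y=t$. The case $t<R(\beta)$ is impossible, as it would give $B\ge p>t$ almost surely. So $t\ge p$, and $a$ takes only the values $0$ and $1$. But uniform tie-breaking gives $a\in[1/K,1/2]$ on $\{B=t\}$, a contradiction.

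It follows that, for $Y\sim G$, the variable $\bar S(Y)$ is distributed as the minimum of $K-1$ independent uniform variables. Thus $v(\bar S(Y))$ is distributed as the highest of $K-1$ values, and a bidder's Vickrey utility is
\begin{equation}\label{eq:vick}
U_{\mathrm{Vic}}=\int W\big(v(\bar S(y))\big)\,dG(y).
\end{equation}

\medskip\noindent\textbf{Step 2: the largest monopoly revenue.} As $G$ is atomless, $\bar U$ is continuous. It tends to $-\infty$ as $R\to\infty$, so its maximizers form a compact set. Let $T$ be the essential supremum of $R(\beta)$ under $\sigma$. Then $T$ maximizes $\bar U$. Also $T>0$, since otherwise all bids would be zero.

For $\sigma$-almost every $\beta$ and $G$-almost every $y>T$, the equality case of Lemma~\ref{lem:ties} gives $S_\beta(y)=z_{R(\beta)}(y)\le z_T(y)$. Here we discard the countably many atoms of $B$. By Fubini's theorem,
\begin{equation}\label{eq:surv}
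0<\bar S(y)\le z_T(y)\qquad\text{for $G$-almost every }y>T.
\end{equation}

\medskip\noindent\textbf{Step 3: the first-order condition.} Let $0<R<T$. We have $\bar u_T-\bar u_R=-(T-R)$ on $[0,R)$, and $\bar u_T-\bar u_R\le w_T-w_R$ on $[R,\infty)$. Hence
\[
0\le\bar U(T)-\bar U(R)\le-(T-R)G(R)+\int(w_T-w_R)\,dG .
\]
Divide by $T-R$ and let $R\uparrow T$. By concavity, the difference quotients of $w$ lie in $[0,\mu/R]$. By \eqref{eq:w} and the left-continuity of $v$, they tend to $0$ for $y<T$ and to $(v(T/y)-y)_+/y$ for $y>T$. Dominated convergence gives
\begin{equation}\label{eq:foc}
T\,G(T)\le\int_{y>T}\frac Ty\big(v(T/y)-y\big)_+\,dG(y).
\end{equation}

\medskip\noindent\textbf{Step 4: conclusion.} For $y>T$ with $z=z_T(y)>0$, we claim that
\begin{equation}\label{eq:surplus}
w_T(y)-\frac Ty\big(v(T/y)-y\big)_+\ge W(v(z)).
\end{equation}
If $T/y\le S(y)$, then $z=T/y$ and $v(z)\ge y$. The left-hand side is then $V(z)-zv(z)=W(v(z))$. Otherwise $z=S(y)$ and $v(T/y)<y$. The left-hand side is then $W(y)$, which is at least $W(v(z))$ because $v(z)\ge y$.

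The function $W\circ v$ is non-decreasing. Combining \eqref{eq:foc}, \eqref{eq:surplus} and \eqref{eq:surv},
\[
M(G)=(\mu-T)G(T)+\int_{y>T}w_T\,dG\ \ge\ \mu G(T)+\int_{y>T}W\big(v(\bar S(y))\big)\,dG(y).
\]
Subtracting \eqref{eq:vick} yields
\[
M(G)-U_{\mathrm{Vic}}\ge\int_{y\le T}\Big(\mu-W\big(v(\bar S(y))\big)\Big)\,dG(y)\ge0 .
\]

The last integrand is positive $G$-almost everywhere, because $v>0$ on $(0,1)$. So the inequality is strict whenever $G(T)>0$. Suppose that the support of $F$ contains $0$, so that $S(T)<1$. If $G(T)=0$, then \eqref{eq:surv} gives $\bar S(Y)\le S(T)<1$ almost surely. This is impossible for a minimum of uniform variables, so $M(G)>U_{\mathrm{Vic}}$.

Finally, revenue is welfare minus the bidders' utilities, and the Vickrey auction maximizes welfare. The equilibrium revenue is therefore at most the Vickrey revenue minus $K(M(G)-U_{\mathrm{Vic}})$. This proves part 3. \qed

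\section{Proof of results of Section \ref{sec:erm}}\label{app:erm}
Let $X_1,\dots,X_n$ be the values behind the sampled bids. Let $\xi_j=1$ if the $j$th bid was formed as $\max\{X_j,\ell\}$, and $\xi_j=0$ otherwise. Put $Z_n=\frac1n\sum_j\xi_jX_j$, which has mean $\lambda\mu$.

The empirical revenue at a price $t\le\ell$ is $t$. At a price $t>\ell$, it is $\frac tn\sum_j\xi_j\ind{X_j\ge t}\le Z_n$. So the reserve is always at least $\ell$, and it equals $\ell$ when $Z_n<\ell$.

With reserve $\ell$, the bidder earns $\mu-\ell=\lambda\mu\ge\lambda W(y)$ against $y\le\ell$, and $\lambda W(y)$ against $y>\ell$. With a higher reserve, only bids equal to the value can win, so his utility is non-negative. We may therefore take
\[
\alpha_n=\lambda\,\Prob\big(Z_n<(1-\lambda)\mu\big).
\]
Markov's inequality gives $\alpha_n\ge\lambda(1-2\lambda)/(1-\lambda)$, which equals $3-2\sqrt2$ at $\lambda=1-1/\sqrt2$. Part 2 follows from the law of large numbers. For part 3, Hoeffding's inequality gives
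\[
\Prob(Z_n-\lambda\mu\ge2\eta\mu)\le e^{-8n\eta^2\mu^2/H^2}=n^{-1/2},
\]
so $\alpha_n\ge(\frac12-\eta)(1-n^{-1/2})\ge\frac12-\eta-\frac1{2\sqrt n}$. \qed

\end{document}
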